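\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\cL}{{\mathcal L}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fq}{{\mathfrak q}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Fields generated by points on elliptic curves]
{Fields generated by points on elliptic curves with an isogeny of even degree}
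\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazur and Rubin have asked whether a curve over a number field is determined
by the set of fields that its algebraic points generate. This can fail for
isogenous elliptic curves with complex multiplication. We show that two
elliptic curves without complex multiplication that are linked by a cyclic
isogeny of even degree never generate the same fields. The result is
unconditional and holds over every number field. We do not settle the case
of odd degree.
\end{abstract}

\maketitle

\section{Introduction}

If $X$ is a curve over a number field $K$, every algebraic point of $X$
generates a finite extension of $K$. Collect these extensions into a set,
$$
  \cL(X/K)=\{K(P)\;:\;P\in X(\bar K)\}.
$$
An equality $\cL(X/K)=\cL(Y/K)$ is inherited by every finite extension of $K$.
So having the same fields over a sufficiently large base is a relation between
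curves over $\bar\Q$, and in their work on Diophantine stability Mazur and
Rubin \cite{MRDS} ask what this relation is.

\begin{question}
\label{question}
Suppose $X$ and $Y$ are smooth projective geometrically irreducible curves with
$\cL(X/K)=\cL(Y/K)$. Are they isomorphic over $\bar K$?
\end{question}

Isogenous elliptic curves are a natural test, since their Mordell-Weil ranks
agree over every field where the isogeny is defined. In fact, they provide
counterexamples: it is noted in \cite{MRDS} that non-isomorphic curves with
complex multiplication may generate the same fields when they are linked by
isogenies of coprime degrees. Between isogenous curves without complex
multiplication there is only one cyclic isogeny up to sign. Our main result
answers the question when its degree is even.

\begin{theorem}
\label{main}
Let $E$ and $E'$ be elliptic curves over a number field $K$, without complex
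multiplication over $\bar K$. Suppose there is a cyclic isogeny $E\to E'$ of
even degree over $\bar K$. Then infinitely many extensions of $K$ are generated
by a point of $E'$ and by no point of $E$, and vice versa.
\end{theorem}

\begin{corollary}
If $E$ has no complex multiplication and $C_1\ne C_2$ are cyclic subgroups of
$E$ of 2-power order, then $E/C_1$ and $E/C_2$ generate different sets of fields
over every number field where both are defined.
\end{corollary}

The difficulty is that $K$ is arbitrary. It may contain as much torsion of both
curves as one likes, and then descent by a fixed power of 2 need not see any
difference between them. We prove the following more precise statement.

\begin{theorem}
\label{main2}
Let $E$ and $E'$ be as in Theorem \ref{main}. There is a finite extension $F/K$
and infinitely many biquadratic extensions $L/F$, each with a quadratic
subextension $M$, such that
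$$
  E(L)=E(M)\qquad\text{and}\qquad L=F(P')\ \text{ for some }P'\in E'(L).
$$
\end{theorem}

This implies Theorem \ref{main}. If $K(P')=K(P)$ with $P\in E(\bar K)$, then
$L=F(P)$, which contradicts $E(L)=E(M)$. The roles of the curves are exchanged
by passing to the dual isogeny.

The fields $L$ come from points on a double cover of $E$. A 2-descent shows that
the rank does not grow in $L/M$. It does not exclude new points of $E(L)$ that
have a multiple in $E(M)$. To rule these out we pair them with a cohomology class
built from an endomorphism of $E[2^k]$ that does not commute with Galois on
$E[2^{k+1}]$. The local pairings turn out to be commutators with Frobenius
elements, and Artin reciprocity collapses their product to a single term.

\begin{notation}
We write $G_K$ for the absolute Galois group of $K$, $(a,b)_v\in\{\pm1\}$ for the
Hilbert symbol at a place $v$, and $e_n$ for the Weil pairing. The quadratic
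twist of $E$ by $D\in K^*$ is $E^D$. Its points are the points of
$E(K(\sqrt D))$ that are negated by conjugation, and $E^D[n]$ is $E[n]$ twisted
by the corresponding character $\chi_D$.

If $E[2]\subset E(K)$, we identify $H^1(K,E[2])=\Hom(G_K,E[2])$ with
$K^*\otimes E[2]$, and likewise locally. The local Tate pairing of $a\otimes T$
and $b\otimes T'$ is $-1$ exactly when $(a,b)_v=e_2(T,T')=-1$. We refer to the
triviality of the product of the local pairings of two global classes as the
\emph{product formula}.

For an isogeny $\psi:A\to A'$ of elliptic curves over $K$, put
$$
  c(\psi)=\prod_v\frac{\#\coker(\psi:A(K_v)\to A'(K_v))}
                      {\#\ker(\psi:A(K_v)\to A'(K_v))}.
$$
This is multiplicative under composition. The factor at $v$ for multiplication
by $n$ is $|n|_v^{-1}$, so $c([n])=1$.
\end{notation}

Mazur and Rubin \cite{MRDS} answered Question \ref{question} affirmatively when
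one of the curves has genus 0. We recall the counterexamples in genus 1 as being
due to D.~Goldstein and Z.~Klagsbrun. Our descent uses the method of \cite{MRH10}
for shrinking a Selmer group one prime at a time. Klagsbrun \cite{Kla} found that
an isogeny can obstruct this over fields with complex places; we avoid the
obstruction by moving within the isogeny class, a device that also appears in the
work of Smith \cite{Smi}. Descent was combined with prime values of linear forms
by Harpaz, Skorobogatov and Wittenberg \cite{HSW}, and Koymans and Pagano
\cite{KP} used this combination to control twists that carry a known point. The
analytic input over number fields is a theorem of Kai \cite{Kai}. The classes of
Section \ref{sPair} are modelled on the description by Skorobogatov and Zarhin
\cite{SZ} of Brauer classes on a product of elliptic curves in terms of
homomorphisms between torsion subgroups.

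\section{Main results over a large field}
\label{sMain}

Let $\theta:E\to E'$ be the cyclic isogeny and $t$ the point of order 2 in its
kernel. Choose a point $Q_\infty\in E(\bar K)\setminus E[2]$, and a coordinate $s$
on $E/\{\pm1\}$ with its pole at $\pm Q_\infty$. Over a finite extension $K_0$ of
$K$ this gives a model
\begin{equation}
\label{model}
  E:\ y^2=(s-s_1)(s-s_2)(s-s_3)(s-s_4),\qquad s_i\in K_0.
\end{equation}
The points $t_i=(s_i,0)$ make up $E[2]$, and we number them so that
$$
  t_1+t_2=t_3+t_4=t.
$$
The curve
\begin{equation}
\label{cover}
  C:\ w^2=(s-s_1)(s-s_2),\qquad w'^2=(s-s_3)(s-s_4)
\end{equation}
is an unramified double cover $\phi:C\to E$, by $y=ww'$. Enlarge $K_0$ so that
$\theta$ is defined over it and $C$ has a rational point above the origin.
Then $\phi$ is an isogeny. As $\phi^*((t_1)-(t_2))$ is the divisor of $w/(s-s_2)$,
the dual $\hat\phi$ has kernel $\{0,t\}$, so $\theta=\theta'\hat\phi$ for some
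$\theta':C\to E'$. Since $\theta$ is cyclic,
\begin{equation}
\label{nonzero}
  \theta'(\ker\phi)=\theta(E[2])\ne0.
\end{equation}

Fix a finite set $S$ of places of $K_0$, containing those above $2$, $3$ and
$\infty$, outside which the $s_i$ are integral and their differences are units.
We use the same letter for the places above $S$ in any extension. From now on $K$
denotes the field given by the following lemma, which is proved in Section
\ref{sField}. It will be the field $F$ of Theorem \ref{main2}.

\begin{lemma}
\label{lemfield}
There is a finite extension $K/K_0$, a power $m\ge4$ of 2 and an elliptic curve
$A/K$ isogenous to $E$ over $K$, such that
\begin{enumerate}
\item $E[m]\subset E(K)$, and the homomorphism $X:G_K\to\End(E[2])$ given by
$$
  g(u)-u=X(g)(mu),\qquad u\in E[2m],
$$
is surjective;
\item $Q_\infty\in mE(K_v)$ for all $v\in S$;
\item $A[4]\subset A(K)$, and $c(\psi)\le1$ for each of the three 2-isogenies
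$\psi$ with source $A$;
\item $\Sel_2(A/K)$ has even dimension over $\F_2$.
\end{enumerate}
\end{lemma}

In particular $\sqrt{-1}\in K$, so the infinite places are complex and
$(a,a)_v=1$ for all $a$ and $v$. The homomorphism $X$ is unramified outside $S$,
and we write $X_v=X(\Frob_v)$. By Chebotarev's theorem we can fix a prime
$\fa\notin S$ with
\begin{equation}
\label{choicea}
  X_\fa\,t\notin\{0,t\}.
\end{equation}

For $\lambda,\mu\in K$ with $\mu\ne0$, set
$$
  \ell_i=\lambda-s_i\mu,\qquad f=\ell_1\ell_2,\qquad f'=\ell_3\ell_4,\qquad d=ff'.
$$
Call $(\lambda,\mu)$ \emph{admissible} if
\begin{itemize}
\item[(i)] for $v\in S$, the $\ell_i$ lie in $K_v^{*2}$, and the two points of $E$
with $s=\lambda/\mu$ lie in $mE(K_v)$;
\item[(ii)] $\ord_\fa\ell_i=1$ for all $i$;
\item[(iii)] for all other $v$, the $\ell_i$ are $v$-integral and $\ord_v d\le1$.
\end{itemize}
Since $mE(K_v)$ is open, Lemma \ref{lemfield}(2) shows that (i) holds whenever
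$(\lambda,\mu)$ is close enough to $(1,0)$ at the finite places of $S$. Put
$$
  L=K(\sqrt f,\sqrt{f'}),\qquad M=K(\sqrt d).
$$
When $[L:K]=4$, let $\tau$ generate $\Gal(L/M)$, and let $\sigma$ be the
automorphism that negates $\sqrt f$ and fixes $\sqrt{f'}$. We have the points
$$
  R=\Bigl(\frac\lambda\mu,\frac{\sqrt f}\mu,\frac{\sqrt{f'}}\mu\Bigr)\in C(L),
  \qquad Q=\phi(R)\in E(M),\qquad \sigma Q=-Q.
$$

\begin{theorem}
\label{thmrank}
Given a finite set $Z\supset S$ of places, there is an admissible pair
$(\lambda,\mu)$ such that $E^f$ and $E^{f'}$ have rank 0 over $K$, and each of $f$
and $f'$ has odd valuation at two primes outside $Z$ of different residue
characteristics.
\end{theorem}

\begin{theorem}
\label{thmpoints}
Suppose $(\lambda,\mu)$ is admissible and $[L:K]=4$. If $P\in E(L)$ and
$\tau P-P\in E[2]$, then $P\in E(M)$.
\end{theorem}

Theorem \ref{thmrank} is proved in Sections \ref{sSel} and \ref{sPrimes}, and
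Theorem \ref{thmpoints} in Section \ref{sPair}.

\begin{proof}[Proof of Theorem \ref{main2}]
Take $(\lambda,\mu)$ from Theorem \ref{thmrank}. By admissibility $f$ and $f'$
never have odd valuation at the same prime. So $[L:K]=4$, and each quadratic
subextension is ramified at two primes of good reduction with different residue
characteristics. The field generated by a point of order $p^n$ is unramified at
the good primes not above $p$. Hence every torsion point of $E(L)$ is
$K$-rational. In particular $Q$ has infinite order.

The subgroup of $E(L)$ on which $\tau=-1$ has rank $\rk E^f(K)+\rk E^{f'}(K)=0$.
It therefore lies in $E(K)$, and so in $E[2]$. It contains $\tau P-P$ for every
$P\in E(L)$, and Theorem \ref{thmpoints} gives $E(L)=E(M)$.

Now let $P'=\theta'(R)$. The point $\tau R-R$ generates $\ker\phi$, so
$\tau P'\ne P'$ by \eqref{nonzero}. If $\sigma$ or $\sigma\tau$ fixed $P'$, it
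would fix $\phi\hat\theta'(P')=(\deg\theta')Q$. This is impossible, since both
negate $Q$. Thus $L=K(P')$. Enlarging $Z$ gives infinitely many such fields.
\end{proof}

\section{The ground field}
\label{sField}

In this section we prove Lemma \ref{lemfield}. It is the only place where the
absence of complex multiplication is used.

By Serre's theorem \cite{Ser}, the image of $G_{K_0}$ on the Tate module $T_2(E)$
is open. So it contains $1+m\End(T_2(E))$ for every large power $m$ of 2, and $E$
has only finitely many $K_0$-rational cyclic subgroups $B$ of 2-power order. Take
such an $m$ that is divisible by $4\cdot\#B$ for all of them.

Choose a Galois extension $F_1/K_0$, linearly disjoint from $K_0(E[2m])$, such that
$Q_\infty$ is divisible by $m$ over its completions above $S$. To construct it,
use weak approximation and Krasner's lemma to find an extension of $K_0$ that has
a large enough completion above each finite place of $S$, and is completely split
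at finitely many further primes whose Frobenius classes exhaust
$\Gal(K_0(E[2m])/K_0)$. Its Galois closure is as required. Let $F_2/K_0$ be a
quadratic extension, split at all places of $S$ and not contained in $F_1(E[2m])$.
Put
$$
  K_1=F_1(E[m]),\qquad K=K_1F_2.
$$
Then $K/K_0$ is Galois, and (1) and (2) hold.

For (3), choose $B$ as above for which $c(E\to E/B)$, computed over $K$, is
largest. Let $A=E/B$. Our choice of $m$ gives $A[4]\subset A(K_1)$. For
$0\ne T\in A[2]$ write $\psi_T$ for the isogeny with kernel $\{0,T\}$. Let
$\cK_v\subset K_v^*\otimes A[2]$ be the Kummer image of $A(K_v)$, and set
$$
  H_{T,v}=\{a\in K_v^*/K_v^{*2}\;:\;a\otimes T\in\cK_v\}.
$$
This is the kernel of $H^1(K_v,\ker\psi_T)\to H^1(K_v,A)$, so it is isomorphic to
the cokernel of $\psi_T$ on $K_v$-points. Thus
\begin{equation}
\label{ratio}
  c(\psi_T)=\prod_v\frac{\#H_{T,v}}2.
\end{equation}
If $T'\ne T$, then $H_{T,v}\otimes T$ and $H_{T',v}\otimes T'$ are subgroups of
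$\cK_v$ with trivial intersection. Therefore
$$
  c(\psi_T)\,c(\psi_{T'})\le\prod_v\frac{\#\cK_v}4=c([2])=1,
$$
and at most one $T$ has $c(\psi_T)>1$. Suppose there is one. Conjugation by
$\Gal(K/K_0)$ preserves $c$, so $T$ is $K_0$-rational. The composition
$E\to A\to A/\langle T\rangle$ is then a cyclic $K_0$-isogeny or twice one, and it
has a larger value of $c$ than $E\to A$. This contradicts the choice of $B$.

For (4) we use the formula of Cassels \cite{Cas} in the form given by Fisher
(\cite{VD}, Appendix; see also \cite{DD}, \S1): if $A/K$ has a rational
2-isogeny $\psi$, then the corank of its $2^\infty$-Selmer group is congruent to
$\ord_2c(\psi)$ modulo 2. The factors of $c(\psi_T)$ outside $S$ are 1, and every
place of $K_1$ in $S$ splits in $K$. So $c(\psi_T)$ is a square and the corank is
even. The dimension of $\Sel_2(A/K)$ is the sum of this corank, of
$\dim A(K)[2]=2$, and of the 2-rank of the Tate-Shafarevich group modulo its
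divisible part. The last term is even because Cassels' pairing is alternating.
This proves the lemma.

\section{Selmer groups of quadratic twists}
\label{sSel}

We begin with the local conditions. At $v\notin S$ with $\ord_vD$ even, the twists
$E^D$ and $A^D$ have good reduction, so their Kummer images modulo powers of 2
consist of the unramified classes. The ramified twists behave as follows.

\begin{lemma}
\label{lemlocal}
Suppose $v\notin S$ and $\ord_vD$ is odd. Every $P\in E^D(K_v)$ has the same
reduction on $E$ as a unique point $r_v(P)\in E[2]$, and $P-r_v(P)$ is divisible
by every power of 2 in $E^D(K_v)$. The Kummer class of $P$ in $H^1(K_v,E[2])$ is
$D\otimes r_v(P)$. The same holds for $A$.
\end{lemma}

\begin{proof}
The conjugation of $K_v(\sqrt D)/K_v$ negates $P$ and acts trivially on the residue
field. So the reduction of $P$ is killed by 2, and it lifts uniquely to $E[2]$. The
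difference lies in the formal group, which is uniquely 2-divisible. Finally, if
$2u=r_v(P)$ then $u\in E[4]\subset E(K)$, and the Kummer cocycle on the twist is
$g\mapsto(\chi_D(g)-1)u$. This is $D\otimes r_v(P)$.
\end{proof}

Write $W=A[2]$, and fix a uniformiser $\pi_v$ at each $v\notin S$. For a finite set
$V$ of primes outside $S$, define
$$
  \cS(V)=\{x\in K^*\otimes W\;:\;x_v\in\pi_v\otimes W\text{ for }v\in V,\ \
  x_v\in\cK_v\text{ for }v\notin V\}.
$$
So $\cS(\emptyset)=\Sel_2(A/K)$. All these local conditions are Kummer images of
local quadratic twists of $A$, hence self-dual. For two Selmer groups defined by
such conditions $\cK'_v$ and $\cK''_v$, the difference of the dimensions is
congruent modulo 2 to $\sum_v\dim\cK'_v/(\cK'_v\cap\cK''_v)$ (\cite{KMR}, Thm. 3.9
and \S5). Each $v\in V$ contributes 2 to this sum. By Lemma \ref{lemfield}(4),
\emph{every $\cS(V)$ has even dimension}.

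Call a subspace of $K^*\otimes W$ \emph{narrow} if it lies in $K^*\otimes T$ for
some $T\in W$.

\begin{lemma}
\label{lemdown}
If $\cS(V)$ is not narrow, then $\dim\cS(V\cup\{v\})=\dim\cS(V)-2$ for infinitely
many $v$.
\end{lemma}

\begin{proof}
The evaluation maps $x\mapsto x(g)$, for $g\in G_K$, form a subspace of
$\Hom(\cS(V),W)$. Their images span $W$ and their kernels have trivial
intersection. We claim that one of them is onto. If not, any two non-zero ones with
different images have the same kernel, since otherwise their sum is onto. At least
two images occur, so all non-zero evaluation maps have the same kernel. Then
$\dim\cS(V)=1$, which is odd.

So for infinitely many $v\notin S\cup V$, evaluation at $\Frob_v$ maps $\cS(V)$ onto
$W$. If $x'\in\cS(V\cup\{v\})$ has $x'_v=\pi_v\otimes T$, the product formula gives
$e_2(T,x(\Frob_v))=1$ for all $x\in\cS(V)$, and so $T=0$. Hence $\cS(V\cup\{v\})$ is
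the kernel of this evaluation map.
\end{proof}

\begin{lemma}
\label{lemnarrow}
If $\cS(V)$ is narrow and non-zero, then for infinitely many $v$ the group
$\cS(V\cup\{v\})$ has the same dimension and is not narrow.
\end{lemma}

\begin{proof}
Write $\cS(V)=U\otimes T$ and $r=\dim U\ge2$. Here $U\subset K^*/K^{*2}$ is the
Selmer group with local conditions $H_{T,w}$ for $w\notin V$ and
$\langle\pi_w\rangle$ for $w\in V$. Let $U^*$ be defined by their orthogonal
complements under the Hilbert symbols. At $w\in V$ both $\langle\pi_w\rangle$ and
$H_{T,w}$ have order 2. So the Greenberg-Wiles formula (\cite{NSW}, 8.7.9),
\eqref{ratio} and Lemma \ref{lemfield}(3) give
$$
  \frac{\#U}{\#U^*}=\prod_w\frac{\#H_{T,w}}2=c(\psi_T)\le1.
$$
Thus there are non-trivial $a\in U$ and $b\in U^*$. Take any of the infinitely many
$v\notin S\cup V$ at which both are non-squares, and put $\cS'=\cS(V\cup\{v\})$.

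The elements of $\cS'$ that vanish at $v$ form a hyperplane in $U\otimes T$. Pairing
with $a\otimes T$ shows that every other element of $\cS'$ equals $\pi_v\otimes T$
at $v$. So $\dim\cS'$ is $r-1$ or $r$, and it is $r$ by parity. Hence some
$x\in\cS'$ is ramified at $v$. It is not of the form $a'\otimes T$, for then
$(a',b)_w$ would be $-1$ at $w=v$ and $1$ elsewhere. As $\cS'$ also contains a
non-zero element of $K^*\otimes T$, it is not narrow.
\end{proof}

Applying the two lemmas repeatedly, we obtain

\begin{corollary}
\label{corzero}
There is a set $V$ with $\cS(V)=0$, disjoint from any given finite set of primes.
\end{corollary}

Such a set is non-empty, because $\Sel_2(A/K)$ has dimension at least 2.

\section{Prime values of linear forms}
\label{sPrimes}

We now prove Theorem \ref{thmrank}. We need the following special case of Kai's
extension of the Green-Tao-Ziegler theorem to number fields (\cite{Kai}, \S13;
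over $\Q$ this formulation is in \cite{HSW}).

\begin{theorem}[Kai]
\label{kai}
Let $\Sigma$ be a finite set of primes of $K$ containing those above 2 and 3, and
let $s_1,\dots,s_4$ be $\Sigma$-integers whose differences are $\Sigma$-units. Given
$(\lambda_v,\mu_v)\in K_v^2$ for $v\in\Sigma$, there are $\Sigma$-integers
$\lambda,\mu$ that approximate them arbitrarily well, such that the
$\lambda-s_i\mu$ generate four distinct non-zero prime ideals in the ring of
$\Sigma$-integers.
\end{theorem}

By Corollary \ref{corzero}, choose disjoint sets $V$ and $V'$ that avoid
$Z\cup\{\fa\}$, with $\cS(V)=\cS(V')=0$. By Chebotarev's theorem for a ray class
field, choose distinct principal primes $v_1=(\varpi)$ and $v_3=(\varpi')$ outside
$Z\cup V\cup V'\cup\{\fa\}$, such that $\varpi$ and $\varpi'$ are squares at all
places of $S\cup V\cup V'\cup\{\fa\}$. We take their residue characteristics to
differ from those in $V\cup V'$. Let $u_1$ and $u_3$ be non-square units at $v_1$
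and $v_3$.

Any two of the $\ell_i$ determine $(\lambda,\mu)$. Apply Theorem \ref{kai} with the
following set $\Sigma$ and local data.

\smallskip
\begin{center}
\begin{tabular}{ll}
Place & Prescribed values\\[2pt]
finite $v\in S$ & $(\lambda,\mu)=(1,0)$\\
$\fa$ & $(\lambda,\mu)=(\pi_\fa,0)$\\
$v\in V$ & $(\ell_1,\ell_2)=(\pi_v,1)$\\
$v_1$ & $(\ell_1,\ell_2)=(u_1\varpi,u_1)$\\
$v\in V'$ & $(\ell_3,\ell_4)=(\pi_v,1)$\\
$v_3$ & $(\ell_3,\ell_4)=(u_3\varpi',u_3)$
\end{tabular}
\end{center}
\smallskip

\noindent
In the last four rows $\mu$ is a unit, and so are the two remaining $\ell_i$. Let
$\fq_i\notin\Sigma$ be the prime generated by $\ell_i$. These primes are distinct, so
$\mu\ne0$. For a close enough approximation the pair is admissible. The primes
where $f$ has odd valuation are those of $V\cup\{v_1,\fq_1,\fq_2\}$, and similarly
for $f'$. This gives the last assertion of Theorem \ref{thmrank}.

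Since $E^f$ is isogenous to $A^f$, which has full rational 2-torsion, the assertion
about ranks follows from

\begin{lemma}
We have $\Sel_2(A^f/K)=f\otimes W$ and $\Sel_2(A^{f'}/K)=f'\otimes W$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $f$. At every place other than $v_1$ and $\fq_1$,
either $\varpi$ is a square, or the place is odd and both $\varpi$ and $\ell_1$ are
units. So
$$
  (\varpi,\ell_1)_{\fq_1}=(\varpi,\ell_1)_{v_1}=(\varpi,u_1\varpi)_{v_1}=-1,
$$
that is, $\varpi$ is not a square at $\fq_1$.

By Lemma \ref{lemlocal}, the local conditions for $\Sel_2(A^f/K)$ are $f\otimes W$
at $v_1$, $\fq_1$ and $\fq_2$, and those of $\cS(V)$ elsewhere. At $v_1$ we have
$f\otimes W=\varpi\otimes W$. The global classes $f\otimes W$ come from the
2-torsion of $A^f$. So it is enough to show that an element $x$ of the Selmer group
that vanishes at $\fq_2$ is zero.

Write $x_{\fq_1}=f\otimes T_1$ and $x_{v_1}=\varpi\otimes T_2$. Pair $x$ with
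$\varpi\otimes T$ for an arbitrary $T\in W$. The local pairing is trivial at
$S\cup V$ because $\varpi$ is a square, at $v_1$ because $(\varpi,\varpi)_{v_1}=1$,
at $\fq_2$ by assumption, and wherever both classes are unramified. Only $\fq_1$ is
left, and it gives $e_2(T_1,T)=1$. Hence $T_1=0$.

Now $x-\varpi\otimes T_2$ satisfies all the local conditions of $\cS(V)=0$, so
$x=\varpi\otimes T_2$. As $x$ vanishes at $\fq_1$, where $\varpi$ is not a square,
$T_2=0$.
\end{proof}

\section{Local pairings}
\label{sPair}

Here we prove Theorem \ref{thmpoints}. Write
$\delta:E^d(K)\to H^1(K,E^d[m])$ for the Kummer map and for its local analogues,
and $\langle\ ,\ \rangle_v$ for the local Tate pairing on $H^1(K_v,E^d[m])$, written
multiplicatively.

Let $\alpha$ be any endomorphism of the abelian group $E[2m]$. The group $G_K$ acts
on $E^d[m]$ through the scalars $\pm1$, so $\alpha$ commutes with this action. We
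get a global class
$$
  \xi_\alpha=\alpha_*\,\delta(Q)\in H^1(K,E^d[m]).
$$
On $E[2]$ we write $[\alpha,X_v]=\alpha X_v-X_v\alpha$. Let $\Omega_i$ be the set of
primes outside $S\cup\{\fa\}$ that divide $\ell_i$. By admissibility the $\Omega_i$
are disjoint, and their union is the set of primes where $d$ has odd valuation.

\begin{lemma}
\label{lempair}
For every place $v$ and every $P_0\in E^d(K_v)$,
$$
  \langle\xi_\alpha,\delta(P_0)\rangle_v=
  \begin{cases}
    e_2\bigl([\alpha,X_v]\,t_i,\;r_v(P_0)\bigr), & v\in\Omega_i,\\
    1, & v\notin\Omega_1\cup\dots\cup\Omega_4.
  \end{cases}
$$
\end{lemma}

\begin{proof}
At $v\in S$ the twist is trivial and $Q\in mE(K_v)$, so $\xi_\alpha$ vanishes. At
the other places outside the $\Omega_i$ both classes are unramified.

Suppose $v\in\Omega_i$. Then $\mu$ is a unit and $\lambda/\mu\equiv s_i$, so
$r_v(Q)=t_i$. By Lemma \ref{lemlocal}, $\delta(Q)=\delta(t_i)$ over $K_v$. Choose
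$u\in E[2m]$ with $mu=t_i$. The classes $\delta(t_i)$ and $\delta(\alpha t_i)$ are
represented by the cocycles
$$
  g\mapsto(\chi_d(g)-1)\,u+X(g)\,t_i,\qquad
  g\mapsto(\chi_d(g)-1)\,\alpha u+X(g)\,\alpha t_i.
$$
Applying $\alpha$ to the first and comparing, we find that over $K_v$
$$
  \xi_\alpha=\delta(\alpha t_i)+z,\qquad z(g)=[\alpha,X(g)]\,t_i.
$$
Kummer classes are orthogonal to each other, so only $z$ contributes to the pairing.
It is an unramified homomorphism with values in $E[2]$. For $a\in E[2]$ and
$b\in E[m]$ we have $e_m(a,b)=e_2(a,\frac m2b)$. So $\langle z,\delta(P_0)\rangle_v$
is the pairing in $H^1(K_v,E[2])$ of $z$ with the Kummer class of $P_0$ modulo 2.
By Lemma \ref{lemlocal} that class is $d\otimes r_v(P_0)$. Since $\ord_vd=1$, the
value is $e_2(z(\Frob_v),r_v(P_0))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpoints}]
Put $T=\tau P-P\in E[2]$ and $P_0=\sigma P-P$. As $T$ is $K$-rational,
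$\tau P_0=P_0$. Also $\sigma P_0=-P_0$, so $P_0\in E^d(K)$.

The inertia group in $\Gal(L/K)$ is generated by $\sigma$ at the primes of
$\Omega_1\cup\Omega_2$, and by $\sigma\tau$ at those of $\Omega_3\cup\Omega_4$.
Inertia does not change the reduction of $P$, and $\sigma\tau P-P=P_0+T$. Therefore
$$
  r_v(P_0)=\begin{cases}0,& v\in\Omega_1\cup\Omega_2,\\
                        T,& v\in\Omega_3\cup\Omega_4.\end{cases}
$$

Next, $X$ cuts out an abelian extension of exponent 2 that is unramified outside
$S$, and $\ell_i$ is a square at the places of $S$. Artin reciprocity applied to
$\ell_i$ gives
$$
  \sum_{v\in\Omega_i}X_v=X_\fa\qquad\text{for each }i.
$$
Combining this with Lemma \ref{lempair} and the product formula,
$$
  1=\prod_v\langle\xi_\alpha,\delta(P_0)\rangle_v
   =e_2\bigl([\alpha,X_\fa](t_3+t_4),\,T\bigr)
   =e_2\bigl([\alpha,X_\fa]\,t,\,T\bigr).
$$

By \eqref{choicea}, the points $t$ and $X_\fa t$ form a basis of $E[2]$. Given
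$T'\in E[2]$, choose $\alpha$ with $\alpha t=0$ and $\alpha X_\fa t=T'$. Then
$[\alpha,X_\fa]\,t=T'$, so $e_2(T',T)=1$. As $T'$ was arbitrary, $T=0$ and
$P\in E(M)$.
\end{proof}

This completes the proof of Theorems \ref{main} and \ref{main2}.

\section{Isogenies of odd degree}

We have not been able to remove the assumption that the degree is even. The
following lemma shows what any proof would have to produce. Here $K$ is again an
arbitrary number field.

\begin{lemma}
Let $E'\to E$ be an isogeny of degree $N$ over $K$. Suppose $L=K(P')$ with
$P'\in E'(\bar K)$, and $L\notin\cL(E/K)$. Then there is a field
$K\subset M\subsetneq L$ with $NP'\in E'(M)$ and $\rk E'(L)=\rk E'(M)$.
\end{lemma}

\begin{proof}
The group $E(L)$ is the union of the finitely many subgroups $E(M)$ with
$K\subset M\subsetneq L$. By B.~H.~Neumann's lemma, it is already the union of those
of finite index. Choose one of these that contains the image of $P'$, and apply the
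dual isogeny.
\end{proof}

So one must show that the rank stays constant in some extension obtained by dividing
a point by $N$. For even $N$, the cover \eqref{cover} makes such an extension
biquadratic over a fixed field, and its rank is governed by quadratic twists. For an
odd prime $N$ the corresponding construction gives dihedral extensions of degree
$2N$, and the descent of Sections \ref{sSel} and \ref{sPrimes} does not apply to them.

\end{document}
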